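\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title[Almost all gaps]{Differences between perfect powers: almost all gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, unconditionally and uniformly in the exponents $m,n\ge 2$, that the inequality $0<|x^m-y^n|\le X$ has at most $X^{9/(2mn)}(\log H)^C$ solutions with $X^C<x^m\le H$, where $C$ is absolute. The proof adjoins the integer part of $x^{1/n}$ as a third variable. As an application, for almost all integers $D$, and for almost all primes $|D|$, the equation
$$
x^2+D=y^n
$$
has no solution in positive integers with $n\ge 13$ and $y^n\le\exp(|D|^c)$, where $c>0$ is absolute.
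\end{abstract}
\maketitle

%------------------------------
\section{Introduction}
%------------------------------

The {\it Lebesgue--Nagell} equation
\begin{equation}\label{eqn:LN}
x^2+D=y^n, \qquad n \ge 3,
\end{equation}
has mostly been attacked one value of $D$, or one set of prime divisors of $D$, at a time. Bugeaud, Mignotte and Siksek \cite{BMS} solved it for $1\le D\le 100$. Bennett and Siksek \cite{BS} found its coprime solutions when $D$ is a power of a prime $q<100$, and in many cases when $-D$ is such a power. Lombardo \cite{Lo} recently settled $D=-2$, $-3$ and $-5$. These proofs factor \eqref{eqn:LN} in $\Q(\sqrt{-D})$, and their cost grows with the class number and regulator of that field. They say little about a typical large $D$, for which one expects no solutions at all.

Here we let the gap vary. Let $2\le m\le n$ be integers and let $X\ge1$. We study solutions in positive integers of
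\begin{equation}\label{eqn:main}
0<|x^m-y^n|\le X,
\end{equation}
and write $N_{m,n}(X;H_0,H)$ for the number of them with $H_0<x^m\le H$. Conjectures going back to Pillai and Hall predict that $x^m$ is at most a fixed power of $2X$. The bounds for $x$ supplied by linear forms in logarithms are exponential in a power of $X$, even for fixed exponents; see \cite{ShTi}, and \cite{Pa} for recent work on $(m,n)=(2,3)$. Methods for counting lattice points near a curve, such as those of \cite{El}, \cite{HB3} and \cite{Re}, lose a power of the height $H$. Our main result loses only a power of $\log H$, and it holds for every pair of exponents.

\begin{thm}\label{thm:count}
There is an absolute constant $C$ such that, for all $2\le m\le n$, $X\ge1$ and $H\ge16$,
\begin{equation}\label{eqn:count1}
N_{m,n}(X;X^C,H)\le X^{9/(2mn)}(\log H)^C
\end{equation}
and
\begin{equation}\label{eqn:count2}
N_{m,n}(X;X^2,H)\le X^{C/(mn)}(\log H)^C.
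\end{equation}
Both counts vanish if $\gcd(m,n)>1$.
\end{thm}

Coprime exponents satisfy $mn\ge6$, and only $O((\log H)^2)$ pairs of exponents occur below $H$. After enlarging $C$, we therefore obtain a statement about the whole sequence of perfect powers.

\begin{cor}\label{cor:all}
There are at most $X^{3/4}(\log H)^C$ pairs of perfect powers $A,B$ with $X^C<A<B\le H$ and $B-A\le X$.
\end{cor}

So, for all but $O(X^{3/4+\varepsilon})$ gaps $k\le X$, no two perfect powers between $X^C$ and $\exp(X^{\varepsilon/C})$ differ by $k$. Once one exponent is at least $13$, we can also dispose of the solutions below $X^C$.

\begin{thm}\label{thm:almost}
There is an absolute constant $c>0$ with the following property. For all but $O(X^{1-c})$ integers $D$ with $|D|\le X$, the equation
$$
x^m+D=y^n
$$
has no solution in positive integers $x,y,m,n$ with $2\le m\le n$, $n\ge13$ and $y^n\le\exp(X^c)$.
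\end{thm}

Because of the power saving, this applies to $D=\pm q$ for almost all primes $q$. Even exponents in \eqref{eqn:LN} are handled by factoring over $\Z$, so the only exponents of that equation which escape are $3,5,7,9$ and $11$. For large exponents we find the true number of solutions, in the spirit of Mahler's theorem on Thue inequalities \cite{Ma}.

\begin{thm}\label{thm:asymp}
There are absolute constants $c>0$ and $r_0$ such that, for each fixed integer $r\ge r_0$, the number of triples of integers $x\ge1$, $y\ge2$, $n\ge r$ with
$$
0<|x^2-y^n|\le X \quad\text{and}\quad y^n\le\exp(X^c)
$$
is $(A_r+o(1))X^{1/2+1/r}$ as $X\to\infty$. Here $A_r$ is the area of the region $u,v>0$, $|u^2-v^r|\le1$.
\end{thm}

These results fall short of the expected truth, since we cannot remove the upper limit on the height. The $abc$ conjecture would remove it, and would show that the set counted in \eqref{eqn:count1} is empty for large $X$. Two proofs of a form of Vojta's conjecture which contains $abc$ were announced in December 2026, one by Alp\"oge and a collaborator and one by OpenAI; see the account in \cite{Le}. We make no use of either announcement.

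\bigskip

Our argument involves no number fields, linear forms in logarithms or modular forms. For a solution of \eqref{eqn:main}, put
\begin{equation}\label{eqn:data}
k=x^m-y^n,\qquad t=x^{1/n},\qquad a=\lfloor t\rfloor,\qquad \lambda=t-a.
\end{equation}
There are three ingredients.
\begin{itemize}
\item We construct integer polynomials in $x,y,a$ of very high degree which grow only like a fixed power of $t$.
\item By the box principle, a combination of these vanishes to high order at all solutions for which $\lambda$ lies in a short interval and $t$ lies in a dyadic range. No restriction on $k$ is needed.
\item A zero estimate shows that this can happen at only a few points. It rests on the fact that the curve $x^m-y^n=k$ carries no function whose only pole is a simple pole at infinity.
\end{itemize}
The division into boxes follows Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB3}, and the use of multiplicities follows Thue, Siegel and Dyson. Our polynomials are an integral variant of the Taylor coefficients of a Baker--Akhiezer function \cite{Kr}. For $(m,n)=(2,3)$ and fixed $k$, the triples $(x,y,a)$ are points of the universal vector extension of an elliptic curve, a familiar object in transcendence theory. The use of this structure to compare solutions with different gaps $k$ appears to be new.

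\bigskip

Section~\ref{sec:poly} constructs the polynomials and Section~\ref{sec:zero} proves the zero estimate. In Sections~\ref{sec:small} and~\ref{sec:large}, we treat \eqref{eqn:main} for small and for large $t$, respectively. Theorem~\ref{thm:count} is deduced in Section~\ref{sec:count}, and Theorems~\ref{thm:almost} and~\ref{thm:asymp} in Section~\ref{sec:almost}. Implied constants are absolute unless we say otherwise.

%------------------------------
\section{Integer polynomials with a pole of small order}\label{sec:poly}
%------------------------------

In Sections~\ref{sec:poly}--\ref{sec:large}, the exponents $2\le m<n$ are coprime and $d=mn\ge6$. For now, the symbols in \eqref{eqn:data} are indeterminates. The substitution
\begin{equation}\label{eqn:sub}
x=t^n,\qquad y=t^m(1-kt^{-d})^{1/n},\qquad a=t-\lambda
\end{equation}
embeds $\C[x,y,a]$ in $\C[\lambda,k]((t^{-1}))$ and sends $x^m-y^n$ to $k$. We write $\deg_t f$ for the largest exponent of $t$ in a series $f$, and $\|f\|$ for the sum of the absolute values of the coefficients of its monomials $\lambda^ik^lt^j$. Give $t,\lambda,a$ weight $1$, and give $x,y,k$ weights $n,m,d$. Then \eqref{eqn:sub} respects weights.

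The monomials $x^\alpha y^\beta$ with $\alpha\ge0$ and $0\le\beta<n$ form a basis of $\C[x,y]$ over $\C[k]$. Their $t$-degrees $n\alpha+m\beta$ are distinct, so
\begin{equation}\label{eqn:gap}
\deg_tB\ge m\qquad\text{for all } B\in\C[x,y]\setminus\C[k].
\end{equation}
Every integer $j\ge d$ is the $t$-degree of one of these monomials, which we call $\mu_j$. Thus $\mu_j=t^j(1-kt^{-d})^{\beta/n}$. By the binomial theorem, $\mu_j$ lies in $\Z[k/n^2]((t^{-1}))$ and
\begin{equation}\label{eqn:mu}
\|\mu_j-t^j\|\le1.
\end{equation}

\begin{lem}\label{lem:poly}
For all $i\ge0$ and $j\ge d$, there is a polynomial $F_{i,j}\in\Z[x,y,a]$, homogeneous of weight $i+j$, whose term of highest degree in $t$ is a non-zero constant times $\lambda^it^j$, and which satisfies
$$
\|F_{i,j}\|\le\bigl(4(i+j)\bigr)^{i+j}.
$$
Its degree in $\lambda$ is $i$.
\end{lem}

\begin{proof}
Let $f\in\Z[k/n^2]((t^{-1}))$ be homogeneous. If its leading term is $\gamma t^h$ with $h\ge d$, subtract $\gamma\mu_h$. By \eqref{eqn:mu}, this does not increase the norm. Repeating the step, we reach a series $\Pi f$ of the same weight with
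$$
\deg_t\Pi f<d,\qquad \|\Pi f\|\le\|f\|,\qquad f-\Pi f\in\Z[k/n^2,x,y].
$$
Set $\chi_0=\mu_j$, and for $r\ge1$ define
$$
\chi_r=-\Pi\Bigl(\sum_{s<r}\binom rs t^{r-s}\chi_s\Bigr).
$$
Then $\psi_r=\sum_{s\le r}\binom rs t^{r-s}\chi_s$ belongs to $\Z[k/n^2,x,y]$ and has weight $r+j$. Since $e^{1/2}-1<1$, induction gives
\begin{equation}\label{eqn:factorial}
\|\chi_r\|\le2^{r+1}r!.
\end{equation}
Now consider
$$
S=\sum_{r\le i}\binom ir(-a)^{i-r}\psi_r=\sum_{s\le i}\binom is\lambda^{i-s}\chi_s.
$$
The second expression shows that $S$ has degree $i$ in $\lambda$, that its leading term in $t$ is $\lambda^it^j$, and that $\|S\|\le2(2i+1)^i$. The first shows that
$$
F_{i,j}=n^{2\lfloor(i+j)/d\rfloor}S
$$
lies in $\Z[x,y,a]$. As $n^2\le2^d$, its norm is at most $2^{j+1}(4i+2)^i\le(4(i+j))^{i+j}$.
\end{proof}

%------------------------------
\section{A zero estimate}\label{sec:zero}
%------------------------------

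Let $K$ be an algebraically closed field of characteristic zero, let $\kappa\in K^*$, and put
$$
A_\kappa=K[x,y]/(x^m-y^n-\kappa).
$$
This is the ring of a smooth irreducible affine curve with a single place at infinity. The substitution \eqref{eqn:sub}, with $k=\kappa$, embeds $A_\kappa[a]$ in $K[\lambda]((t^{-1}))$. On $A_\kappa$, the function $\deg_t$ is the order of the pole at infinity. Its values have the form $n\alpha+m\beta$ with $\alpha,\beta\ge0$, so it never takes the value $1$.

\begin{lem}\label{lem:mult}
Let $\Phi\in A_\kappa[a]$ be non-zero, with $\deg_t\Phi\le J$. Then every root of $\Phi$, in an algebraic closure of the fraction field $L$ of $A_\kappa$, has multiplicity at most $J$.
\end{lem}

\begin{proof}
For non-zero $g=\sum g_ia^i\in L[a]$, set
$$
h(g)=\deg_tg+\sum_P\max_i\bigl(-\operatorname{ord}_Pg_i\bigr),
$$
where $P$ runs over the points of the affine curve and $\deg_t g$ is computed after putting $a=t-\lambda$. Gauss's lemma gives $h(gg')=h(g)+h(g')$. Principal divisors have degree zero, so $h$ vanishes on $L^*$. Also $h(\Phi)\le J$. It therefore suffices to show that $h(g)\ge1$ whenever $g$ is monic of degree $\delta\ge1$.

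For such $g$, each term in $h(g)$ is a non-negative integer. Suppose that all are zero. Then $g_{\delta-1}\in A_\kappa$. Moreover the coefficient $\pm(\delta t+g_{\delta-1})$ of $\lambda^{\delta-1}$ has $t$-degree at most $0$. Hence $\deg_tg_{\delta-1}=1$, which is impossible.
\end{proof}

Taking $K=\overline{\Q(k)}$ and $\kappa=k$, we see that the lemma also applies to $\Phi\in\Q[x,y,a]$. In either setting, let $\delta$ be the degree of $\Phi$ in $a$. If $\delta\ge1$, the lemma allows us to choose $c_i\in\Q$ so that
$$
\Phi^*=\Phi+\sum_{i=1}^Jc_i\,\partial_a^i\Phi
$$
has no root in common with $\Phi$. Let $R(\Phi)$ be the resultant of $\Phi$ and $\Phi^*$ with respect to $a$. Up to sign, it is also their resultant with respect to $\lambda$, so
\begin{equation}\label{eqn:res}
\deg_tR(\Phi)\le2\delta J.
\end{equation}
If $\delta=0$, let $R(\Phi)=\Phi$. In all cases $R(\Phi)\ne0$, and $R(\Phi)$ vanishes at every point $(x,y)$ for which $\Phi(x,y,\cdot)$ has a zero of order exceeding $J$.

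We say that $\Phi\in\C[x,y,a]$ has \emph{order} at least $T$ at a point $(x,y,a)$ if
\begin{equation}\label{eqn:order}
\Phi(xs^n,\,ys^m,\,as+u)
\end{equation}
vanishes to order at least $T$ at $(s,u)=(1,0)$. We use the same term for polynomials in $x$ and $y$ alone. The \emph{ratio} of a point with $xy\ne0$ is $y^n/x^m$.

\begin{lem}\label{lem:tangent}
Let $R\in\C[x,y]$ be non-zero, of total degree at most $E$, with at most $\nu$ irreducible factors counted with multiplicity. The points with $xy\ne0$ at which $R$ has order greater than $\nu$ have at most $E^2$ distinct ratios.
\end{lem}

\begin{proof}
At such a point, some irreducible factor $B$ has order at least $2$. Thus $B=\theta B=0$ there, where $\theta=nx\,\partial_x+my\,\partial_y$. If $B\nmid\theta B$, B\'ezout's theorem leaves at most $(\deg B)^2$ points. Otherwise $\theta B$ is a constant multiple of $B$, so $B$ is homogeneous for our weights. Being irreducible, it is then proportional to $x$, to $y$ or to some $y^n-\gamma x^m$, and it contributes at most one ratio.
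\end{proof}

\begin{prop}\label{prop:zero}
Let $1\le J\le W$, and let $\Phi\in\Q[x,y,a]$ be non-zero, of total degree at most $W$, with $\deg_t\Phi\le J$. Let $T>J$ be an integer with $T^2>2WJ$. Consider the points $(x_0,y_0,a_0)$ such that
\begin{enumerate}
\item[(i)] $x_0$, $y_0$ and $\kappa=x_0^m-y_0^n$ are non-zero, and $x^m-y^n-\kappa$ does not divide $\Phi$;
\item[(ii)] $\Phi$ has order at least $2T$ at $(x_0,y_0,a_0)$.
\end{enumerate}
These points have at most $8W^4$ distinct ratios.
\end{prop}

\begin{proof}
We first find a non-zero $R\in\Q[x,y]$, of total degree at most $2W^2$, whose order at each of the points exceeds $\deg_tR$. Let $\delta$ be the degree of $\Phi$ in $a$. If $\delta<T$, take $R$ to be the coefficient of $a^\delta$. Its order is at least $2T-\delta>J\ge\deg_tR$.

If $\delta\ge T$, take $R=R(\Phi)$. Both $\Phi$ and $\Phi^*$ have order at least $T$. Substitute as in \eqref{eqn:order}, and form the Sylvester matrix with respect to $u$. Its rows are $u^j\Phi$ and $u^j\Phi^*$ for $0\le j<\delta$, and its columns correspond to $u^i$ for $0\le i<2\delta$. Multiply the two rows of index $j$ by $(s-1)^{\max(T-j,0)}$. The column of index $i$ then becomes divisible by $(s-1)^{\max(2T-i,0)}$. Hence the order of $R$ is at least
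$$
T(2T+1)-T(T+1)=T^2,
$$
and this exceeds $\deg_tR$ by \eqref{eqn:res}.

Now write $R=R_0(k)R_1$, where no irreducible factor of $R_1$ lies in $\C[k]$. By \eqref{eqn:gap}, $R_1$ has at most $\deg_tR$ irreducible factors. By Lemma~\ref{lem:tangent}, the points with $R_0(\kappa)\ne0$ have at most $4W^4$ ratios.

At most $2W^2$ values of $\kappa$ remain. For each, the image $\Phi_\kappa$ of $\Phi$ in $A_\kappa[a]$ is non-zero by (i). Our points are zeros of $R(\Phi_\kappa)\in A_\kappa$. This function has a pole of order at most $2WJ$, and hence at most $2WJ$ zeros. These values of $\kappa$ thus contribute at most $4W^3J\le4W^4$ ratios.
\end{proof}

%------------------------------
\section{The inequality $|x^m-y^n|\le X$ with $t$ small}\label{sec:small}
%------------------------------

We shall use the box principle in the following form. Write $z_+=\max(z,0)$.

\begin{lem}\label{lem:box}
Let $f_1,\dots,f_Q$ be real power series in $Z_1,\dots,Z_p$, all supported on a set $\mathcal B$ of exponent vectors. Suppose that the coefficients of $f_\alpha$ have absolute value at most $e^{h_\alpha}$. Let $v_1,\dots,v_p\ge0$ and $U,V$ be real numbers with
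\begin{equation}\label{eqn:box}
\sum_{\alpha=1}^Q\bigl(U-V-\log 2Q-h_\alpha\bigr)\ \ge\ \sum_{\beta\in\mathcal B}(U-v\cdot\beta)_+.
\end{equation}
Then there are integers $b_\alpha$, not all zero, such that $|\sum b_\alpha f_\alpha|\le2^pe^{-V}$ on the polydisc $|Z_i|\le\frac12e^{-v_i}$.
\end{lem}

\begin{proof}
Put $A=U-V-\log2Q$. There are more than $\prod e^{A-h_\alpha}$ integer vectors with $0\le b_\alpha\le e^{A-h_\alpha}$. As the vector varies, the coefficient of $Z^\beta$ in $\sum b_\alpha f_\alpha$ stays in an interval of length $\frac12e^{U-V}$. Cut this interval into at most $\exp((U-v\cdot\beta)_+)$ pieces of length at most $e^{v\cdot\beta-V}$. By \eqref{eqn:box}, two vectors select the same piece for every $\beta$. Their difference has the required property, since $\sum_\beta2^{-\beta_1-\dots-\beta_p}\le2^p$.
\end{proof}

Call a solution of \eqref{eqn:main} \emph{large} if $X^2<x^m\le H$. For a large solution, $x^m/2\le y^n\le2x^m$ and $y\ge2$. We may therefore assume that $n\ll\log H$. Moreover $y$ determines $x$, since $(x+1)^m-x^m>2x^{m/2}>2X$.

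\begin{prop}\label{prop:small}
For $Y\ge1$, the large solutions with $t\le Y$ have $O((Y\log H)^{4000})$ distinct ratios.
\end{prop}

\begin{proof}
If $m\le4000$, this follows from $y\le2t^m$. Suppose that $m>4000$, and discard the $O(d^2)$ solutions with $y<(20d)^2$. Fix the integer $\ell=\lfloor\log x^m\rfloor$. Then
\begin{equation}\label{eqn:ell}
(20d)^{2n}\le y^n\le2e^{\ell+1}.
\end{equation}
In particular, $\ell\ge5$ and $\ell\ge\log2d$. Put $r=e^{-2000\ell/d}/(20d)$. The values of $t$ are covered by $O(Y^{2000})$ intervals $[t_0,(1+r)t_0]$ with $1\le t_0^d\le e^{\ell+1}$. We claim that each interval contributes at most $4n^2$ ratios. This suffices, as there are $O(\log H)$ values of $\ell$.

Define $Z_1=2d(t/t_0-1)$ and $Z_2=k/t^d$. For $0\le i<m$ and $0\le j<n$, the series
$$
x^iy^j=t_0^{ni+mj}\Bigl(1+\frac{Z_1}{2d}\Bigr)^{ni+mj}(1-Z_2)^{j/n}
$$
has coefficients bounded by $t_0^{2d}\le e^{3\ell}$. Apply Lemma~\ref{lem:box} to these $Q=d$ series, with
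$$
v=(2000\ell/d,\ \ell/3),\qquad U=10\ell,\qquad V=3\ell.
$$
The left side of \eqref{eqn:box} is at least $3d\ell$. The right side is at most $300\ell(d/200+1)$, which is smaller. We obtain a non-zero $\Phi\in\Z[x,y]$, of total degree less than $2n$, with $|\Phi|\le4e^{-3\ell}$ on the polydisc.

Let $(x,y)$ be a solution belonging to our interval, and let $s\in\C$ satisfy $|s-1|\le r$. At the point $(xs^n,ys^m)$ we have $|Z_1|\le6dr\le\frac12e^{-v_1}$ and $|Z_2|\le e^{-\ell/2}\le\frac12e^{-v_2}$. For $i\le2n$, Cauchy's estimate and \eqref{eqn:ell} bound the coefficient of $(s-1)^i$ in $\Phi(xs^n,ys^m)$ by
$$
4e^{-3\ell}r^{-2n}=4e^{-3\ell}e^{4000\ell/m}(20d)^{2n}\le8e^{1-\ell}<1.
$$
These coefficients are integers, so they vanish. The claim now follows from Lemma~\ref{lem:tangent}.
\end{proof}

%------------------------------
\section{The inequality $|x^m-y^n|\le X$ with $t$ large}\label{sec:large}
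%------------------------------

Let $M$ be a sufficiently large absolute integer constant, and put
$$
\rho=(4X)^{1/d},\qquad \Lambda=\log(32M\rho\log H),\qquad J=Md.
$$
A \emph{box of type $(\sigma,w)$} is a non-empty set of large solutions which, for a common $\lambda_0\in[0,1]$, satisfy
$$
4\rho e^{\sigma\Lambda}\le t\le8\rho e^{\sigma\Lambda}\quad\text{and}\quad|\lambda-\lambda_0|\le\tfrac18\rho e^{-w\Lambda}.
$$
For $w\in\{11/2,\,27/2\}$ and $\sigma_0\ge0$, the large solutions with $t\ge4\rho e^{\sigma_0\Lambda}$ are covered by
\begin{equation}\label{eqn:cover}
O\bigl(\rho^{w-1}(\log H)^{w+1}\bigr)
\end{equation}
boxes of types $(\sigma,w)$ with $\sigma\ge\sigma_0$.

\begin{prop}\label{prop:large}
Consider a box of type $(\sigma,w)$.
\begin{enumerate}
\item[(i)] If $w=11/2$ and $\sigma\ge M$, its solutions have $O((\log H)^4)$ distinct ratios.
\item[(ii)] If $w=27/2$ and $\sigma\ge11.8$, its solutions are zeros of a single non-zero polynomial in $\Q[x,y]$ of total degree at most $32J^2\sigma^2$.
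\end{enumerate}
\end{prop}

\begin{proof}
In this proof, $o(1)$ denotes a quantity tending to $0$ as $M\to\infty$, uniformly in all other parameters. Choose $\eta$, $b$ and $g$ as follows.
$$
\begin{array}{|c|c|c|c|c|}\hline
\text{case}&w&\eta&b&g\\ \hline
\text{(i)}&5.5&0.75/\sigma&2.2&0.755\\
\text{(ii)}&13.5&0.7/(\sigma+w)&2.1&0.71\\ \hline
\end{array}
$$
Set $I=J/\eta$ and $W=I+J$. In both cases $0.32\le\eta\sigma\le0.75$. Also $d\sigma\le\log t^d\le\log H$. Hence
\begin{equation}\label{eqn:W}
I\ge J\sigma,\qquad W\le4J\sigma\le4M\log H,\qquad 8W\rho\le e^\Lambda.
\end{equation}

\smallskip
\noindent\emph{The series.} Consider the polynomials
$$
k^lF_{i,j},\qquad l,i\ge0,\quad dl+i\le I,\quad d\le j\le J.
$$
They are linearly independent, since their leading terms are non-zero multiples of the distinct monomials $k^l\lambda^it^j$. Their number is
$$
Q=(1+o(1))\frac{I^2J}{2d},
$$
and the mean of their weights $N=dl+i+j$ is $(\frac23+\frac\eta2+o(1))I$. Introduce the variables
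$$
Z_1=\frac{\lambda-\lambda_0}\rho,\qquad Z_2=\frac k{\rho^d},\qquad Z_3=\frac\rho t.
$$
A monomial $\lambda^{i'}k^{l'}t^{j'}$ occurring in $k^lF_{i,j}$ has $i'+dl'+j'=N\le I+J$, together with $i'\le N$ and $j'\le J$. Its product with $Z_3^J$ is
$$
\rho^N(\lambda_0/\rho+Z_1)^{i'}Z_2^{l'}Z_3^{J-j'}.
$$
By Lemma~\ref{lem:poly} and \eqref{eqn:W}, it follows that $Z_3^Jk^lF_{i,j}$ is a power series with coefficients bounded by $(8W\rho)^N\le e^{N\Lambda}$. It is supported on
$$
\mathcal B=\{\beta\in\Z_{\ge0}^3\ :\ \beta_1+d\beta_2\le I+\beta_3\}.
$$
This bound on $\beta_2$ is the reason why $k$ need not be confined to a short interval.

\smallskip
\noindent\emph{The box principle.} We apply Lemma~\ref{lem:box} to these series, with
$$
v=(w\Lambda,\,0,\,\sigma\Lambda),\qquad U=bI\Lambda,\qquad V=gI\Lambda.
$$
The left side of \eqref{eqn:box} equals $QI\Lambda\,(b-g-\frac23-\frac\eta2+o(1))$. The right side is at most
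$$
\Lambda\sum_{\beta_1,\beta_3\ge0}\Bigl(\frac{I-\beta_1+\beta_3}d+1\Bigr)(bI-w\beta_1-\sigma\beta_3)_+.
$$
The sum runs over a triangle whose sides $bI/w$ and $bI/\sigma$ are $\gg M$. On this triangle $\beta_1\le0.4I$, and we have $I/d\ge M$. We may thus replace the sum by an integral, obtaining
$$
(1+o(1))\,\frac{\Lambda b^3I^4}{6dw\sigma}\Bigl(1-\frac b{4w}+\frac b{4\sigma}\Bigr).
$$
Therefore \eqref{eqn:box} holds for large $M$ provided that, with a fixed margin,
\begin{equation}\label{eqn:numeric}
b-g-\frac23-\frac\eta2\ >\ \frac{b^3}{3w\eta\sigma}\Bigl(1-\frac b{4w}+\frac b{4\sigma}\Bigr).
\end{equation}
In case (i), the two sides of \eqref{eqn:numeric} are $0.7783\ldots+o(1)$ and $0.7744+o(1)$. In case (ii), the left side increases with $\sigma$ and the right side decreases. At $\sigma=11.8$, the left side exceeds $0.709$ and the right side is less than $0.705$.

We obtain a non-zero $\Phi\in\Z[x,y,a]$, of total degree at most $W$ and with $\deg_t\Phi\le J$, such that
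\begin{equation}\label{eqn:smallPhi}
|\Phi|\le8\,(16e^{\sigma\Lambda})^Je^{-gI\Lambda}=\exp\bigl(-(g-\eta\sigma+o(1))I\Lambda\bigr)
\end{equation}
throughout the complex region
$$
\Omega:\qquad|\lambda-\lambda_0|\le\tfrac12\rho e^{-w\Lambda},\qquad|k|\le2X,\qquad2\rho e^{\sigma\Lambda}\le|t|\le16\rho e^{\sigma\Lambda}.
$$
Here we used $\Lambda\ge\log M$.

Suppose that $x^m-y^n-\kappa$ divides $\Phi$ for some integer $\kappa$ with $|\kappa|\le X$. The quotient has integer coefficients and the same $t$-degree. It still satisfies \eqref{eqn:smallPhi}, by the maximum principle in $k$, because $|k-\kappa|\ge1$ when $|k|=2X$. We may therefore assume that $\Phi$ has no such factor.

\smallskip
\noindent\emph{Vanishing.} Let $(x,y)$ belong to the box, with $k,t,a,\lambda$ as in \eqref{eqn:data}, and put $r=\frac18e^{-w\Lambda}$. Under \eqref{eqn:sub}, the point $(xs^n,ys^m,as+u)$ has parameters
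$$
(\lambda s-u,\ ks^d,\ ts).
$$
These lie in $\Omega$ when $|s-1|\le r$ and $|u|\le r$. Indeed, $|\lambda s-u-\lambda_0|\le3\rho r$, and $dr\le1/2$ by \eqref{eqn:W}. The polynomial \eqref{eqn:order} has integer coefficients in $s-1$ and $u$. By Cauchy's estimate, those of total degree $i$ are at most $r^{-i}$ times the bound \eqref{eqn:smallPhi}.

In case (i), we have $g-\eta\sigma=0.005$ and $r^{-1}\le e^{6\Lambda}$. The coefficients of total degree less than $I/1500$ therefore vanish. So $\Phi$ has order at least $2T$ at $(x,y,a)$, where $T=\lfloor I/4000\rfloor$. As $J\le I/M$ and $W\le2I$, we have $T>J$ and $T^2>2WJ$ for large $M$. Proposition~\ref{prop:zero} and \eqref{eqn:W} now give (i).

In case (ii), we have $(g-\eta\sigma)I=0.01I+wJ$. The coefficients of total degree at most $J$ are thus bounded by $8^Je^{-0.009I\Lambda}<1$, and they vanish. Hence $\Phi(x,y,\cdot)$ has a zero of order exceeding $J$ at $a$, and $R(\Phi)$ vanishes at $(x,y)$. Its total degree is at most $2W^2\le32J^2\sigma^2$, which gives (ii).
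\end{proof}

%------------------------------
\section{The proof of Theorem~\ref{thm:count}}\label{sec:count}
%------------------------------

Suppose first that $h=\gcd(m,n)\ge2$. Write $x^m=x_1^h$ and $y^n=y_1^h$. Then $X\ge|x_1^h-y_1^h|\ge x_1^{h-1}\ge x^{m/2}$, so there are no solutions with $x^m>X^2$.

Now let $m$ and $n$ be coprime. By \eqref{eqn:cover} and Proposition~\ref{prop:large}(i), the large solutions with $t\ge4\rho e^{M\Lambda}$ have
$$
O\bigl(X^{9/(2d)}(\log H)^{11}\bigr)
$$
distinct ratios. The other large solutions satisfy
\begin{equation}\label{eqn:rest}
t\ll X^{(M+1)/d}(\log H)^M.
\end{equation}
By Proposition~\ref{prop:small}, they have at most $(X^{1/d}\log H)^{O(1)}$ ratios. If moreover $x^m>X^{2M+2}$, then $X^{(M+1)/d}<t^{1/2}$. In that case \eqref{eqn:rest} gives $t\ll(\log H)^{2M}$, and the number of ratios is $(\log H)^{O(1)}$. This proves \eqref{eqn:count1} and \eqref{eqn:count2}, with some $C\ge2M+2$, for ratios in place of solutions.

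Since $m$ and $n$ are coprime, the pairs of positive integers with a given ratio are the pairs $(x_0s^n,y_0s^m)$, $s=1,2,\dots$, where $(x_0,y_0)$ is the least of them. Suppose that such a pair is counted by $N_{m,n}(X;X^\gamma,H)$, with $\gamma\ge2$. Then $X_s=X/s^d\ge1$, and $(x_0,y_0)$ is counted by $N_{m,n}(X_s;X_s^\gamma,H)$. We apply the bounds for ratios to each $X_s$ and sum over $s$. As $\sum s^{-9/2}$ converges, this costs only a constant factor, which we absorb by enlarging $C$. \qed

%------------------------------
\section{The equation $x^m+D=y^n$: proofs of Theorems~\ref{thm:almost} and~\ref{thm:asymp}}\label{sec:almost}
%------------------------------

To use Proposition~\ref{prop:large}(ii), we need a bound for integer points on a curve in a lopsided box. The following is \cite[Theorem 15]{HB}; see also \cite{BHB}.

\begin{thm}[Heath-Brown]\label{thm:HB}
Let $F\in\Z[z_1,z_2]$ be absolutely irreducible of degree $E$, and let $P_1,P_2\ge2$. Let $\mathcal T$ be the maximum of $P_1^{e_1}P_2^{e_2}$ over the monomials $z_1^{e_1}z_2^{e_2}$ occurring in $F$. For each $\varepsilon>0$, the number of integer zeros of $F$ with $|z_i|\le P_i$ is
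$$
O_{E,\varepsilon}\Bigl((P_1P_2)^\varepsilon\exp\Bigl(\frac{\log P_1\log P_2}{\log\mathcal T}\Bigr)\Bigr).
$$
\end{thm}

\begin{lem}\label{lem:middle}
Fix coprime integers $2\le m<n$ with $n\ge13$, and let $C$ be as in Theorem~\ref{thm:count}. The solutions of \eqref{eqn:main} with $X^{12.9}<x^m\le X^C$ give $O_{m,n}(X^{0.99})$ values of $k$.
\end{lem}

\begin{proof}
Here constants may depend on $m$, $n$ and $\varepsilon$. Take $H=X^C$, with $X$ large. Then $4\rho e^{11.8\Lambda}=X^{12.8/d+o(1)}$ as $X\to\infty$, whereas $t>X^{12.9/d}$. By \eqref{eqn:cover}, our solutions lie in $O(X^{12.5/d+\varepsilon})$ boxes with $w=27/2$ and $11.8\le\sigma\le C$. By Proposition~\ref{prop:large}(ii), each box lies on a plane curve of bounded degree.

Let $B=0$ be an absolutely irreducible component of such a curve. If it is not defined over $\Q$, it has $O(1)$ rational points. If $B\in\C[k]$, it gives one value of $k$. Otherwise, the degree of its function field over $\Q(k)$ is the number of zeros of $B$ on the generic curve $x^m-y^n=k$. This number is $\deg_tB$, which is at least $m$ by \eqref{eqn:gap}.

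In this last case, choose an integer $\gamma=O(1)$ for which $z=x+\gamma y$ generates the function field over $\Q(k)$. The minimal polynomial $F(k,z)$, cleared of denominators and content, is absolutely irreducible. It has bounded degree, and its degree in $z$ is at least $m$. Apply Theorem~\ref{thm:HB} with $P_1=X$ and $P_2=X^C$. As $\mathcal T\ge P_2^m$, the component gives $O(X^{1/m+\varepsilon})$ values of $k$. Finally,
$$
\frac{12.5}{mn}+\frac1m\le\frac{25.5}{26}<0.99. \qedhere
$$
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:almost}}
Solutions with $x=1$ or $y=1$ account for $O(X^{1/2})$ values of $D$. Put $H=\exp(X^c)+X$. The remaining solutions have $x^m,y^n\le H$, and so involve $O(X^{2c})$ pairs $(m,n)$. For each pair, we distinguish three ranges.

Suppose that $x^m\le X^{12.9}$. Then $y\le2X^{12.9/13}$. For each $y$, the number of $x$ is
$$
O\bigl(1+X\max(X,y^n)^{1/m-1}\bigr).
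$$
Summing over $y$ gives $O(X^{12.9/13}+X^{1/m+1/n})=O(X^{0.993})$ solutions.

Suppose that $X^{12.9}<x^m\le X^C$. Then $m$ and $n$ are coprime. If $n>2C$, there are $O(X^{1/2})$ values of $y$, and each determines $x$. The finitely many pairs with $n\le2C$ are covered by Lemma~\ref{lem:middle}.

Suppose that $X^C<x^m\le H$. Theorem~\ref{thm:count} leaves $O(X^{3/4+Cc})$ solutions.

Altogether, $O(X^{2c}(X^{0.993}+X^{3/4+Cc}))$ values of $D$ occur. This is $O(X^{1-c})$ if $c$ is small enough. \qed

\subsection*{Proof of Theorem~\ref{thm:asymp}}
Take $r_0=2C$ and $c=1/(4C+4)$. There are $O(X^c)$ exponents $n$ to consider. By \eqref{eqn:count2}, the number of triples with $x>X$ is
$$
O\bigl(X^{C/(2r)+(C+1)c}\bigr)=O(X^{1/2}).
$$
If $x\le X$, then $n\ll\log X$. As in the first range of the previous proof, the exponents $n>r$ contribute $O(X^{1/2+1/(r+1)}\log X)$.

For $n=r$, it remains to sum over $2\le y\le2X^{2/r}$; the triples with $x>X$ which this admits have already been bounded. For each $y$, the number of $x$ is $f(y)+O(1)$, where
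$$
f(y)=(y^r+X)^{1/2}-(y^r-X)_+^{1/2}.
$$
The function $f$ first increases and then decreases, and its maximum is $(2X)^{1/2}$. The sum is therefore
$$
\int_0^{2X^{2/r}}f(y)\,dy+O(X^{1/2})=(A_r+o(1))X^{1/2+1/r},
$$
as we see on substituting $y=X^{1/r}v$. \qed

%------------------------------
\section{Concluding remarks}
%------------------------------

The main obstacle to removing the height restriction is the factorial in \eqref{eqn:factorial}. We use the polynomials $F_{i,j}$ with $i$ almost as large as $\log H$. The factorial then forces the intervals for $\lambda$ to be shorter than a negative power of $\log H$, and the number of boxes exceeds $X$ once $\log H$ passes a small power of $X$. On the other hand, any uniform bound $\log x^m\ll_\varepsilon X^\varepsilon$ for the solutions of \eqref{eqn:main} would make the restriction in Theorems~\ref{thm:almost} and~\ref{thm:asymp} redundant.

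Our method also needs $x^m$ and $y^n$ to be close at a place shared by all the solutions being compared. It therefore says nothing about prime power gaps $x^2-y^n=\pm q^\alpha$ in which $q$ varies and $q^\alpha$ is comparable in size to $y^n$.

\end{document}
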